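# A short proof of the Wang–Wang identities and of the modularity of Mizuno's Nahm sums of index (1,1,2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** B. Wang and L. Wang proved two infinite families of Rogers–Ramanujan type identities and the modularity of Mizuno's nineteen examples of Nahm sums of index (1,1,2). We prove both families in about a page, using only the reflection symmetry of two finite sums, Durfee rectangles and Jacobi's triple product. The same method then evaluates all nineteen examples. We assume no Bailey pair and no identity of Rogers–Ramanujan type.

## 1. Introduction

We use standard $q$-series notation, with $(x)_n=(x;q)_n$ and $1/(q)_n=0$ for integers $n<0$. The theorems are identities between power series in $q^{1/4}$, so we may assume $0<q<1$. For $a>0$ put

$$P(a,b)=\frac1{(q)_\infty}\sum_{r\in\mathbb Z}(-1)^rq^{a\binom r2+br}=\frac{(q^b,q^{a-b},q^a;q^a)_\infty}{(q)_\infty}.\tag{1}$$

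The second equality is Jacobi's triple product identity. We reprove the following main results of Wang and Wang [WW].

**Theorem 1** ([WW, Theorems 1.1 and 1.2]). *For $k\ge1$ and $1\le i\le k+1$,*

$$\sum_{N_1\ge\dots\ge N_k\ge0}\frac{q^{N_1^2+\dots+N_k^2+N_i+\dots+N_k}}{(q)_{N_1-N_2}\cdots(q)_{N_{k-1}-N_k}(-q^{1/2})_{N_k}(q^2;q^2)_{N_k}}=P(2k+\tfrac32,\,i),\tag{2}$$

$$\sum_{N_1\ge\dots\ge N_k\ge0}\frac{q^{N_1^2+\dots+N_k^2+N_1+\dots+N_k}}{(q)_{N_1-N_2}\cdots(q)_{N_{k-1}-N_k}(-q^{1/2})_{N_k+1}(q^2;q^2)_{N_k}}=P(2k+\tfrac32,\,\tfrac12).\tag{3}$$

**Theorem 2** ([WW, Section 3]). *Every Nahm sum in the nineteen examples of Mizuno [M, Table 2] equals the infinite product listed in Section 3 below. In particular, it is modular after multiplication by a rational power of $q$.*

### Previous proofs

The simplest earlier proofs I know are those of [WW]. Their proof of Theorem 1 uses Bailey's lemma and three further inputs:

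- a new Bailey pair, extracted from Slater's specialization [S, (4.2)] of Bailey's ${}_6\psi_6$ sum;
- a Bailey lattice lemma of Dousse, Jouhet and Konan [DJK];
- Slater's pair G1 for the separate case $i=k+1$, and her pair G2 for (3).

Their proof of Theorem 2 also uses the pair G3, two more forms of Bailey's lemma, the Rogers–Ramanujan identities, two theorems of Bressoud, and thirteen double-sum identities from [W]. The proofs in [W] in turn use Slater's list and, for one matrix, contour integrals. The later extensions by Du, Ji, Shen and Xu [DJSX] and by Chen and Yin [CY] also start from tabulated Bailey pairs.

### What is new

The contribution is the proof. Four one-line relations, (4) and (5) below, supply both the starting value of the iteration and the linear terms $N_i+\dots+N_k$. They replace all three inputs listed above, and $i=k+1$ needs no separate treatment. For Theorem 2, the only further summations quoted are Euler's two expansions, the $q$-Chu–Vandermonde sum and the quintuple product.

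Several ingredients are classical. The iteration in Step 3 is the elementary bilateral form of the Bailey chain, due to Bressoud [B] and Paule [P]. Paule, and later Andrews, Schilling and Warnaar [ASW, §3], obtained the linear terms in the Andrews–Gordon identities without the Bailey lattice. Evaluating alternating $q$-binomial sums by recurrences goes back to Schur; see also Chapman [C]. The closed forms that we derive are equivalent to known Bailey pairs of Rogers and Slater [S].

## 2. Proof of Theorem 1

Define the finite sums

$$B_n(a,b)=\sum_{r\in\mathbb Z}\frac{(-1)^rq^{a\binom r2+br}}{(q)_{n-r}(q)_{n+r}},\qquad C_n(a,b)=\sum_{r\in\mathbb Z}\frac{(-1)^rq^{a\binom r2+br}}{(q)_{n+1-r}(q)_{n+r}}.$$

Thus $B_0=1$ and $C_{-1}=0$. Since $0\le1/(q)_m\le1/(q)_\infty$, both sequences are bounded when $a>0$, and every limit below follows by dominated convergence. In particular, $(q)_\infty B_n(a,b)$ and $(q)_\infty C_n(a,b)$ tend to $P(a,b)$.

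**Step 1. Four relations.** The substitutions $r\mapsto-r$ and $r\mapsto1-r$ give

$$B_n(a,b)=B_n(a,a-b),\qquad C_n(a,-b)=-q^{-b}C_n(a,b).\tag{4}$$

Applying $1/(q)_{m-1}=(1-q^m)/(q)_m$ to each term gives

$$\begin{aligned}B_n(a,b)&=C_n(a,b)-q^{n+1}C_n(a,b-1),\\ C_{n-1}(a,b)&=B_n(a,b)-q^nB_n(a,b+1).\end{aligned}\tag{5}$$

By (4), $C_n(a,0)=0$ and $C_n(a,-\frac12)=-q^{-1/2}C_n(a,\frac12)$. So the second line of (5) at $b=0$ and the first line at $b=\frac12$ read

$$B_n(a,0)=q^nB_n(a,1),\qquad B_n(a,\tfrac12)=(1+q^{n+1/2})\,C_n(a,\tfrac12).\tag{6}$$

**Step 2. The starting value.** By (6) and the second line of (5),

$$B_{n-1}(a,\tfrac12)=(1+q^{n-1/2})\bigl(B_n(a,\tfrac12)-q^nB_n(a,\tfrac32)\bigr).\tag{7}$$

At $a=\frac32$ this is a first-order recurrence, because (4) and (6) give

$$B_n(\tfrac32,\tfrac32)=B_n(\tfrac32,0)=q^nB_n(\tfrac32,1)=q^nB_n(\tfrac32,\tfrac12).$$

Hence $B_{n-1}(\frac32,\frac12)=(1+q^{n-1/2})(1-q^{2n})B_n(\frac32,\frac12)$. Starting from $B_0=1$, and using (6) for $C_n$, we get

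$$B_n(\tfrac32,1)=B_n(\tfrac32,\tfrac12)=\frac1{(-q^{1/2})_n(q^2;q^2)_n},\qquad C_n(\tfrac32,\tfrac12)=\frac1{(-q^{1/2})_{n+1}(q^2;q^2)_n}.\tag{8}$$

**Step 3. Iteration.** For integers $K,M$ we have the Durfee rectangle identity

$$\frac1{(q)_K(q)_M}=\sum_{l\ge0}\frac{q^{(K-l)(M-l)}}{(q)_l(q)_{K-l}(q)_{M-l}}.\tag{9}$$

Indeed, both sides vanish if $K$ or $M$ is negative, so by symmetry assume $0\le K\le M$. Sort the partitions with at most $K$ parts by the largest rectangle of $K-l$ rows and $M-l$ columns that they contain. The part to its right contributes $1/(q)_{K-l}$, and the part below it contributes $(q)_M/((q)_l(q)_{M-l})$. Dividing by $(q)_M$ gives (9).

For $d\in\{0,1\}$, take $K=n+d-r$, $M=n+r$ and $l=n-j$. Then (9) becomes

$$\sum_{j\ge0}\frac{q^{j^2+dj}}{(q)_{n-j}(q)_{j+d-r}(q)_{j+r}}=\frac{q^{r^2-dr}}{(q)_{n+d-r}(q)_{n+r}}.$$

Multiply by $(-1)^rq^{a\binom r2+br}$ and sum over $r$:

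$$\sum_{j\ge0}\frac{q^{j^2}B_j(a,b)}{(q)_{n-j}}=B_n(a+2,b+1),\qquad\sum_{j\ge0}\frac{q^{j^2+j}C_j(a,b)}{(q)_{n-j}}=C_n(a+2,b).\tag{10}$$

We claim that for every $a>0$ and $1\le i\le k+1$,

$$\sum_{N_1\ge\dots\ge N_k\ge0}\frac{q^{N_1^2+\dots+N_k^2+N_i+\dots+N_k}}{(q)_{N_1-N_2}\cdots(q)_{N_{k-1}-N_k}}\,B_{N_k}(a,1)=P(a+2k,i).\tag{11}$$

Insert a factor $1/(q)_{n-N_1}$ and sum over $N_k,\dots,N_1$ in that order. By (10), each summation raises the first argument of $B$ by $2$ and the second by $1$. For $j\ge i$, the factor $q^{N_j}$ first resets the second argument from $1$ to $0$, by (6). So the second argument is still $1$ after these summations, and the last $i-1$ summations raise it to $i$. The result is $B_n(a+2k,i)$. Multiplying by $(q)_\infty$ and letting $n\to\infty$ proves (11).

By (8), identity (2) is the case $a=\frac32$ of (11). For (3), apply the second formula in (10) $k$ times to $C_n(\frac32,\frac12)$ and take the same limit. ∎

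**Remark.** Wang and Wang ask for an extension of (3) resembling (2). For $2\le i\le k+1$ we have

$$\sum_{N_1\ge\dots\ge N_k\ge0}\frac{q^{N_1^2+\dots+N_k^2+N_i+\dots+N_k}\,(1+q^{N_{i-1}+1/2})}{(q)_{N_1-N_2}\cdots(q)_{N_{k-1}-N_k}(-q^{1/2})_{N_k+1}(q^2;q^2)_{N_k}}=P(2k+\tfrac32,\,i-\tfrac12).$$

To prove this, sum over $N_k,\dots,N_i$ with the second formula in (10), pass from $C$ to $B$ by (6), and finish with the first formula. A different sum for $i=2$ appears in [DJSX], and [CY] obtains representations for all residues as finite combinations of Nahm sums.

## 3. The nineteen examples

Mizuno's sums have the form

$$F[E]=\sum_{n_1,n_2,n_3\ge0}\frac{q^{E}}{(q)_{n_1}(q)_{n_2}(q^2;q^2)_{n_3}},\qquad E=\tfrac12\mathbf n^{\mathsf T}AD\mathbf n+\mathbf n^{\mathsf T}\mathbf b,$$

with $D=\operatorname{diag}(1,1,2)$. We number the examples as in [WW]. Put $N_j=n_j+\dots+n_3$ and $\mu=(-q^{1/2})_\infty$. The first table lists three examples and their values.

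| Example | Quadratic part of $E$ | Linear parts | Respective values of $F[E]$ |
|---|---|---|---|
| 11 | $N_1^2+N_2^2+N_3^2$ | $0$; $N_3$; $N_2+N_3$; $N_1+N_2+N_3$ | $P(8,b)$, $b=4,3,2,1$ |
| | | $-N_1$ | $2P(8,3)$ |
| 12 | $\frac12(N_1^2+N_2^2+N_3^2)$ | $0$; $N_3$; $N_2$; $N_1+N_3$ | $\mu P(\frac92,b)$, $b=2,\frac32,1,\frac12$ |
| 13 | $\frac12n_1^2+n_1n_3+N_2^2+N_3^2$ | $0$; $N_3$; $N_2+N_3$; $n_1+N_2+N_3$ | $\mu P(\frac{11}2,b)$, $b=3,2,1,\frac12$ |

The other sixteen come from double sums

$$R_f(q)=\sum_{x,y\ge0}\frac{q^{f(x,y)}}{(q)_x(q)_y},\qquad f(x,y)=\tfrac12\alpha x^2+\gamma xy+\tfrac12\delta y^2+ux+vy.$$

Their exponents have one of four shapes:

$$\begin{aligned}E_1&=\tbinom{n_1+1}2+n_1n_2+2f(n_2,n_3),&\quad E_3&=\tbinom{n_2}2+f(n_1,n_2+2n_3),\\ E_2&=\tbinom{n_1+1}2+n_1n_2+2f(n_3,n_2),&\quad E_4&=\tbinom{n_2}2+f(n_2+2n_3,n_1).\end{aligned}$$

Their values are

$$F[E_1]=F[E_2]=(-q)_\infty R_f(q^2),\qquad F[E_3]=F[E_4]=R_f(q),\tag{12}$$

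with $R_f$ given by the second table.

| Row | Examples for $E_1,E_2,E_3,E_4$ | $(\alpha,\gamma,\delta)$ | $(u,v)$ | Respective values of $R_f(q)$ |
|---|---|---|---|---|
| I | 8, 5, 17, 14 | $(4,2,2)$ | $(0,0),(1,0),(2,1)$ | $P(7,3),P(7,2),P(7,1)$ |
| II | 7, 1, 10, 6 | $(4,1,1)$ | $(0,\frac12),(2,\frac12)$ | $P(10,4),P(10,2)$ |
| III | 15, –, –, – | $(\frac32,\frac12,\frac32)$ | $(\frac c2\mp\frac14,\frac c2\pm\frac14)$, $c=0,1$ | $P(5,2-c)$ with $q\mapsto q^{1/2}$ |
| IV | 4, –, 9, 3 | $(2,1,1)$ | $(u,\frac12)$, $u=0,\pm1$ | $(-q)_\infty(-q^{u+1};q^2)_\infty$ |
| | | | $(0,0),(1,1)$ | $\mu P(4,\frac32),\ \mu P(4,\frac12)$ |
| V | 2, 16, 18, 19 | $(\frac32,1,2)$ | $(-\frac12,0),(0,0),(\frac12,1)$ | $W_3,W_2,W_1$ |

Here

$$W_i=\frac{(-q^{(7-2i)/4},-q^{(7+2i)/4},q^{7/2};q^{7/2})_\infty\,(q^i,q^{7-i};q^7)_\infty}{(q)_\infty}.$$

In Examples 10 and 17 the variables $n_1,n_2$ are interchanged, and Example 9 contains both orders. This does not change $F$. For comparison with Mizuno's table, the data $(AD,\mathbf b)$ of $E_1$ and $E_3$ are

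$$\begin{pmatrix}1&1&0\\1&2\alpha&2\gamma\\0&2\gamma&2\delta\end{pmatrix},\begin{pmatrix}1/2\\2u\\2v\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\alpha&\gamma&2\gamma\\\gamma&\delta+1&2\delta\\2\gamma&2\delta&4\delta\end{pmatrix},\begin{pmatrix}u\\v-1/2\\2v\end{pmatrix}.$$

For $E_2$ and $E_4$, exchange $(\alpha,u)$ with $(\delta,v)$. The two tables cover all 68 sums. (The products for Example 2, and the second and third products for Example 3, are misprinted in the arXiv version of [WW]. Our values agree with what the reductions there give.)

Up to a constant and a rational power of $q$, each value is a generalized eta-quotient of weight zero in $q^{1/4}$, and hence a modular function [R]. So, as in [WW], it suffices to prove the evaluations.

## 4. Proof of Theorem 2

We use Euler's expansions [GR, §1.3]:

$$(-z)_\infty=\sum_{m\ge0}\frac{q^{\binom m2}z^m}{(q)_m},\qquad\frac1{(z)_\infty}=\sum_{m\ge0}\frac{z^m}{(q)_m},$$

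the second for $|z|<1$.

### 4.1. Three more starting values

Since $C_n(a,0)=0$, the relations (5) give

$$B_{n-1}(a,1)=C_{n-1}(a,1)=B_n(a,1)-q^nB_n(a,2).$$

By (4) and (6),

$$B_n(3,2)=B_n(3,1),\qquad B_n(2,2)=B_n(2,0)=q^nB_n(2,1),\qquad B_n(2,\tfrac32)=B_n(2,\tfrac12).$$

Substitute the first two of these into the preceding relation, and the third into (7). The resulting first-order recurrences give

$$B_n(3,1)=\frac1{(q)_n},\qquad B_n(2,1)=\frac1{(q^2;q^2)_n},\qquad B_n(2,\tfrac12)=\frac1{(-q^{1/2})_n(q)_n}.\tag{13}$$

We also record the limit of (10) as $n\to\infty$:

$$\sum_{j\ge0}q^{j^2}B_j(a,b)=P(a+2,b+1),\qquad\sum_{j\ge0}q^{j^2+j}C_j(a,b)=P(a+2,b).\tag{14}$$

### 4.2. Examples 11, 12 and 13

**Example 11.** The first four sums are (11) with $a=2$ and $k=3$. By (13) and two applications of (10), the fifth is $\sum_nq^{n^2-n}B_n(6,3)$. By (5) and (14), this equals

$$\sum_{n\ge1}q^{n^2-n}C_{n-1}(6,3)+\sum_{n\ge0}q^{n^2}B_n(6,4)=P(8,3)+P(8,5)=2P(8,3).$$

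**Example 12.** The $q$-Chu–Vandermonde sum [GR, (1.5.2)] can be written

$$\sum_{l=0}^m\frac{q^{\binom l2}(-y)^l(x/y)_l}{(q)_{m-l}(q)_l(x)_l}=\frac{(y)_m}{(q)_m(x)_m}.$$

For $0\le r\le n$, take $m=n-r$, $l=j-r$, $x=q^{2r+1}$ and $y=-q^{r+1/2}$. Multiplying by $q^{r^2/2}(-q^{1/2})_r/(q)_{2r}$ gives

$$\sum_{j\ge0}\frac{q^{j^2/2}(-q^{1/2})_j}{(q)_{n-j}(q)_{j-r}(q)_{j+r}}=\frac{q^{r^2/2}(-q^{1/2})_n}{(q)_{n-r}(q)_{n+r}}.$$

Both sides are even in $r$ and vanish for $|r|>n$, so this holds for all integers $r$. Therefore $T_n(a,b)=(-q^{1/2})_nB_n(a,b)$ satisfies

$$\sum_{j\ge0}\frac{q^{j^2/2}\,T_j(a,b)}{(q)_{n-j}}=T_n(a+1,b+\tfrac12).$$

By (8), $1/(q^2;q^2)_n=T_n(\frac32,\frac12)=T_n(\frac32,1)$. Now sum over $N_3,N_2,N_1$ as in the proof of (11). The first argument goes from $\frac32$ to $\frac92$. Write $\to$ for a summation and $\Rightarrow$ for the absorption of a factor $q^{N_j}$ by (6). For the four linear parts, the second argument evolves as follows:

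$$\begin{aligned}0:&\quad\tfrac12\to1\to\tfrac32\to2,&\qquad N_3:&\quad1\Rightarrow0\to\tfrac12\to1\to\tfrac32,\\ N_2:&\quad\tfrac12\to1\Rightarrow0\to\tfrac12\to1,&\qquad N_1+N_3:&\quad1\Rightarrow0\to\tfrac12\to1\Rightarrow0\to\tfrac12.\end{aligned}$$

Since $(q)_\infty T_n(a,b)$ tends to $\mu P(a,b)$, we obtain the four stated values.

**Example 13.** By Euler, the sum over $n_1$ is $\mu/(-q^{1/2})_{n_3}$ in the first three cases and $\mu/(-q^{1/2})_{n_3+1}$ in the fourth. What remains is Theorem 1 with $k=2$.

### 4.3. Formula (12) and rows I–IV

We use the same three elementary reductions as [WW]. The first also underlies [VZ, Theorem 4.2].

$$\frac1{(q)_x}\sum_{y\ge0}\frac{q^{\binom{y+1}2+xy}}{(q)_y}=\frac{(-q^{x+1})_\infty}{(q)_x}=\frac{(-q)_\infty}{(q^2;q^2)_x},\tag{15}$$

$$\sum_{x+2y=m}\frac{q^{\binom x2}}{(q)_x(q^2;q^2)_y}=\frac1{(q)_m},\qquad\sum_{x+y=m}\frac{q^{x^2-x+y^2}}{(q^2;q^2)_x(q^2;q^2)_y}=\frac{q^{\binom m2}}{(q)_m}.\tag{16}$$

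Formula (15) is Euler's first expansion. The formulas (16) compare coefficients of $z^m$ in

$$\frac{(-z)_\infty}{(z^2;q^2)_\infty}=\frac1{(z)_\infty}\qquad\text{and}\qquad(-z,-zq;q^2)_\infty=(-z)_\infty.$$

To obtain (12), sum over $n_1$ by (15) for $E_1$ and $E_2$. For $E_3$ and $E_4$, sum over $n_2+2n_3=m$ by the first formula in (16).

By (13), the case $a=3$, $k=1$ of (11) gives the Rogers–Ramanujan identities

$$\sum_{m\ge0}\frac{q^{m^2+cm}}{(q)_m}=P(5,2-c),\qquad c=0,1.\tag{17}$$

**Row I.** This is (11) with $a=3$, $k=2$ and $(N_1,N_2)=(x+y,x)$.

**Row II.** By (15), $R_f(q)=(-q)_\infty\sum_xq^{2x^2+ux}/(q^2;q^2)_x$. By (17) in base $q^2$, this is $P(10,4-u)$.

**Row III.** Put $m=x+y$. Up to exchanging $x$ and $y$, we have $2f=x^2-x+y^2+\binom{m+1}2+cm$. So the second formula in (16) turns $R_f(q^2)$ into (17).

**Row IV.** If $v=\frac12$, then (15) and Euler give

$$R_f(q)=(-q)_\infty\sum_{x\ge0}\frac{q^{x^2+ux}}{(q^2;q^2)_x}=(-q)_\infty(-q^{u+1};q^2)_\infty.$$

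If $u=v\in\{0,1\}$, the sum over $y$ is $\mu/(-q^{1/2})_{x+v}$. By (13) and (6), the two series are $\mu\sum_xq^{x^2}B_x(2,\frac12)$ and $\mu\sum_xq^{x^2+x}C_x(2,\frac12)$. Now apply (14).

### 4.4. Row V

This row is (11) with a different sign in place of $(-1)^r$. Define $\varepsilon$ on $\frac12\mathbb Z$ by

$$\varepsilon(\tfrac{3j}2)=(-1)^j,\qquad\varepsilon(1-\tfrac{3j}2)=-(-1)^j\qquad(j\in\mathbb Z),$$

and $\varepsilon(r)=0$ otherwise. Then $\varepsilon(1-r)=-\varepsilon(r)$. For $n\in\frac12\mathbb Z$, define $\tilde B_n$ and $\tilde C_n$ like $B_n$ and $C_n$, but with sign $\varepsilon(r)$ and with $r\in n+\mathbb Z$.

The proof of (11) used only (10) and the first relation in (6). Formulas (5) and (10) hold term by term in $r$, and need only that $n\pm r$ be integers. The first relation in (6) also needs $\tilde C_n(a,0)=0$, which follows from $\varepsilon(1-r)=-\varepsilon(r)$. So (11) holds for $\tilde B$, with $\varepsilon(r)$ in the series (1), both when all indices lie in $\mathbb Z$ and when all lie in $\frac12+\mathbb Z$.

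The starting value is

$$q^n\tilde B_n(\tfrac23,1)=\tilde B_n(\tfrac23,0)=\frac{q^{n^2}}{(q)_{2n}}\qquad(n=0,\tfrac12,1,\dots).\tag{18}$$

To prove it, let $[L,s]$ be the $q$-binomial coefficient $(q)_L/((q)_{(L-s)/2}(q)_{(L+s)/2})$, taken to be $0$ if $L-s$ is odd. Put $c_j=(-1)^jq^{(3j^2-2j)/4}$. Then

$$H_L:=(q)_L\tilde B_{L/2}(\tfrac23,0)=\sum_jc_j\bigl([L,3j]-[L,3j-2]\bigr).$$

The two $q$-Pascal rules are $[L+1,s]=[L,s\mp1]+q^{(L+1\pm s)/2}[L,s\pm1]$. Use the upper signs for $s=3j$ and the lower signs for $s=3j-2$. The terms $[L,3j-1]$ cancel, leaving

$$\begin{aligned}H_{L+1}&=\sum_jc_j\bigl(q^{(L+1+3j)/2}[L,3j+1]-q^{(L+3-3j)/2}[L,3j-3]\bigr)\\&=q^{(2L+1)/4}\sum_j\bigl(-c_{j+1}[L,3j+1]+c_{j-1}[L,3j-3]\bigr)=q^{(2L+1)/4}H_L.\end{aligned}$$

As $H_0=1$, we get $H_L=q^{L^2/4}$, which proves (18).

Now take $a=\frac23$, $k=2$ and $(N_1,N_2)=(\frac x2+y,\frac x2)$ in (11) for $\tilde B$, and add the cases of even and odd $x$. By (18), the left sides for $i=3,2,1$ are the three sums in row V. The right side is

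$$\frac1{(q)_\infty}\sum_{r\in\frac12\mathbb Z}\varepsilon(r)q^{\frac{14}3\binom r2+ir}=\frac1{(q)_\infty}\sum_{j\in\mathbb Z}p^{3j^2-2j}(z^{3j}-z^{2-3j}),$$

where $p=q^{7/4}$ and $z=-q^{i/2}$. This equals $W_i$ by the quintuple product identity [GR, Exercise 5.6] in the form

$$\sum_{j\in\mathbb Z}p^{3j^2-2j}(z^{3j}-z^{2-3j})=(pz,p/z,p^2;p^2)_\infty\,(z^2,p^4/z^2;p^4)_\infty.$$

This completes the proof of Theorem 2. ∎

## References

[ASW] G. E. Andrews, A. Schilling and S. O. Warnaar, An $A_2$ Bailey lemma and Rogers–Ramanujan-type identities, *J. Amer. Math. Soc.* 12 (1999), 677–702.

[B] D. M. Bressoud, An easy proof of the Rogers–Ramanujan identities, *J. Number Theory* 16 (1983), 235–241.

[C] R. Chapman, A new proof of some identities of Bressoud, *Int. J. Math. Math. Sci.* 32 (2002), 627–633.

[CY] D. Chen and S. Yin, Indefinite theta vectors and generalized Nahm sums of arbitrary rank, arXiv:2610.00967.

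[DJK] J. Dousse, F. Jouhet and I. Konan, Bilateral Bailey lattices and Andrews–Gordon type identities, *SIGMA* 21 (2025), 032.

[DJSX] J. Q. D. Du, K. Q. Ji, E. Y. Y. Shen and C. X. Y. Xu, Modular Nahm sums for symmetrizable matrices of indices $(2,\dots,2,1)$ and $(1,\dots,1,2)$, arXiv:2602.14483.

[GR] G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge University Press, 2004.

[M] Y. Mizuno, Remarks on Nahm sums for symmetrizable matrices, arXiv:2305.02267.

[P] P. Paule, On identities of the Rogers–Ramanujan type, *J. Math. Anal. Appl.* 107 (1985), 255–284.

[R] S. Robins, Generalized Dedekind $\eta$-products, *Contemp. Math.* 166 (1994), 119–128.

[S] L. J. Slater, A new proof of Rogers's transformations of infinite series, *Proc. London Math. Soc.* (2) 53 (1951), 460–475.

[VZ] M. Vlasenko and S. Zwegers, Nahm's conjecture: asymptotic computations and counterexamples, *Commun. Number Theory Phys.* 5 (2011), 617–642.

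[W] L. Wang, Identities on Zagier's rank two examples for Nahm's problem, *Res. Math. Sci.* 11 (2024), 49.

[WW] B. Wang and L. Wang, Mizuno's rank three Nahm sums I: identities of index (1,1,2), arXiv:2402.06253.
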